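# Projective bases of arbitrary division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite groups $G$ for which some twisted group algebra $k^\alpha G$ is a division algebra. This was known when the algebra is required to have center $k$. Aljadeff, Haile and Karasik pointed out the general case as an apparently difficult problem. We solve it over every prescribed field of constants and in every characteristic, and recover the central classification as a special case.

## 1. Introduction

Call a finite group $G$ a *projective basis of a division algebra over $k$* if $k^\alpha G=\bigoplus_{g\in G}ku_g$ is a division algebra for some $\alpha\in H^2(G,k^\times)$, with trivial action on $k^\times$. We do **not** assume that its center is $k$.

We write $[g,h]=ghg^{-1}h^{-1}$, $G'$ for the commutator subgroup, and $G_p$ for a Sylow $p$-subgroup.

### Previous results

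* Aljadeff and Haile [AH] proved that if $k^\alpha G$ is a $k$-*central* division algebra, then $G$ is nilpotent and $G'$ is cyclic.
* Aljadeff, Haile and Natapov [AHN1] showed that its Sylow subgroups then lie on an explicit list $\Lambda$. Natapov [N] proved the converse, completing the central case.
* Without centrality, Aljadeff, Haile and Karasik [AHK] proved that $G$ is abelian if $\operatorname{char}k=0$ and $k$ contains the $\exp(G)$-th roots of unity. They write in their introduction that it "seems to be difficult to determine the finite groups" that occur over an arbitrary field of characteristic zero.

I know of no earlier solution of the latter problem.

### The model groups

Fix a prime $p$ and integers $1\le t\le n$. Put
$$\Theta=\{\lambda\in(\mathbb Z/p^{n+t})^\times:\lambda\equiv1 \bmod p^t\},$$
$$M(n,t)=\mathbb Z/p^{n+t}\rtimes\Theta,\qquad L(n,t)=\mathbb Z/p^{n}\rtimes\Theta,$$
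with $\Theta$ acting by multiplication. The commutator subgroup of $M(n,t)$ is generated by $\omega=(p^t,1)$, of order $p^n$. The element $\omega^{p^{n-t}}$ is central of order $p^t$, and the quotient by it is $L(n,t)$.

In this notation, $\Lambda$ consists of the groups $B\times B$ and $L(n,s)\times B\times B$. Here $B$ is an abelian $p$-group, of exponent at most $p^s$ in the second case.

Let $\mu_{p^\infty}\subset\mathbb C^\times$ be the group of $p$-power roots of unity. For a finite abelian group $B$ of exponent dividing $p^t$, with character group $\hat B$, let $H(B)=\mu_{p^\infty}\times B\times\hat B$ be the Heisenberg group:
$$(\epsilon,b,\chi)(\epsilon',b',\chi')=(\epsilon\epsilon'\chi(b'),\,bb',\,\chi\chi').$$
Let $\tilde U(n,t,B)$ be the central product of $M(n,t)$ and $H(B)$ in which $\omega^{p^{n-t}}$ is identified with $e^{2\pi i/p^t}$. Its commutator subgroup is $\langle\omega\rangle$. For $1\le s\le t$ put
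$$U_s(n,t,B)=\tilde U(n,t,B)/\mu_{p^s}.$$

**Definition.** $\mathcal U(p,s)$ is the class of finite $p$-groups that embed in $U_s(n,t,B)\times A$ for some $n\ge t\ge s$, some $B$, and some finite abelian group $A$.

Finally, in $V_4\rtimes C_{3^a}$ ($a\geq 1$) a generator of $C_{3^a}$ acts on the Klein four-group with order $3$.

### Results

**Theorem 1.** *A finite group $G$ is a projective basis of a division algebra over some field if and only if one of the following holds.*

1. *$G$ is nilpotent and $G_p\in\mathcal U(p,1)$ for all $p$.*
2. *$G\cong(V_4\rtimes C_{3^a})\times N$, where $N$ is as in (1), $|N'|$ is odd, and $2$ has odd multiplicative order modulo every prime dividing $|N'|$.*

The next theorem decides membership in $\mathcal U(p,1)$.

**Theorem 2.** *Every group in $\mathcal U(p,1)$ has cyclic commutator subgroup. Let $P$ be a nonabelian finite $p$-group with $P'$ cyclic. Choose any $x,y$ with $P'=\langle[x,y]\rangle$, and put*
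$$W=C_P(x,y),\qquad S=\{g\in P:g^p\in P'\}.$$
*Then $P\in\mathcal U(p,1)$ if and only if at least one of the following holds.*

* **(a)** *$S\le Z(P)$.*
* **(b)** *All elements of order $p$ are central, $[S,W]=1$, and $|P'\cap Z(P)|>\max(2,|W'|)$.*
* **(c)** *$p=2$ and $P$ embeds in $L(n,1)\times P/P'$, where $2^n=2|P'|$.*

Theorem 1 follows from a more precise statement. For a field $F$, let $p^{s_p(F)}$ be the number of $p$-power roots of unity in $F$, so that $0\le s_p(F)\le\infty$. Call a finite group $N$ *$F$-admissible* if it is nilpotent and:

* for every prime $p$ dividing $|N'|$, we have $1\le s_p(F)<\infty$ and $N_p\in\mathcal U(p,s_p(F))$;
* if $s_2(F)=1$ and $4$ divides $|N'|$, then $X^4+1$ is irreducible over $F$.

**Theorem 3.** *Let $F$ be any field, $G$ a finite group, and $d$ the minimal number of generators of $G/G'$. The following are equivalent.*

* **(i)** *$G$ is a projective basis of a division algebra over some extension $k$ of $F$ in which $F$ is algebraically closed.*
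* **(ii)** *$G$ is a projective basis of a division algebra over $F(X_1,\dots,X_d)$.*
* **(iii)** *Either $G$ is $F$-admissible, or $-1$ is not a sum of two squares in $F$ and $G\cong(V_4\rtimes C_{3^a})\times N$ with $N$ $F$-admissible and $|N'|$ odd.*

*If the algebras in (i) and (ii) are required to be central, the equivalence holds with (iii) replaced by:*

* **(iii′)** *$G$ is $F$-admissible, and each $G_p$ is $B\times B$ or $L(n,s)\times B\times B$, where $s=s_p(F)$, $B$ is abelian of exponent at most $p^s$, and $n>s\geq1$ in the second case.*

For suitable cyclotomic fields $F$, the last assertion gives the classification of [AHN1, N].

**Corollary 4.** *Let $\ell$ be a prime. Let $r$ be the product of the primes dividing $|G'|$, doubled if $4$ divides $|G'|$. Then $G$ is a projective basis of a division algebra of characteristic $\ell$ if and only if $G$ is nilpotent, $\ell\nmid r$, and $G_p\in\mathcal U(p,v_p(q-1))$ for all $p\mid r$. Here $q>1$ is the least power of $\ell$ with $q\equiv1\bmod r$.*

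What is new is the classification without centrality: Theorems 1 and 2, the first part of Theorem 3, and Corollary 4. Section 8 shows that the groups obtained are not just subgroups of products of groups in $\Lambda$ with abelian groups, even among $p$-groups.

The idea of studying the commutator subgroup of the group of homogeneous units, and the substance of Lemma 8, come from [AS, AH]. Lemma 10 is a form of the usual generic construction; compare [AHN2]. Finite $p$-groups with cyclic commutator subgroup were studied through central products by Cheng [C] and Finogenov [F], with extra hypotheses when $p=2$. Lemma 5 replaces that approach by a formula valid for all primes.

## 2. A commutator formula

Let $R=\mathbb Z/p^n$ and $\xi\in pR^2$. The *height* of $\xi$ is the largest $t\le n$ with $\xi\in p^tR^2$. Let $L_\xi$ be the set $R^2$ with the product
$$a*b=a+\lambda(a)b,\qquad \lambda(a)=1+\det(a,\xi).$$
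After a change of coordinates in $SL_2(R)$ we have $\xi=(0,p^t)$. Then $(u,v)\mapsto(v,1+p^tu)$ is an isomorphism $L_\xi\cong L(n,t)$.

The commutator of $(b,\lambda),(b',\lambda')\in M(n,t)$ is $((\lambda-1)b'-(\lambda'-1)b,\,1)$. Hence, for $a,b\in L_\xi$ with lifts $\tilde a,\tilde b\in M(n,t)$,
$$[\tilde a,\tilde b]=\omega^{\det(a,b)},\qquad [a,b]=\det(a,b)\,\xi. \tag{1}$$

If $\lambda(a)=1$, for instance if $a=\xi$, then the $j$-th power of $a$ is $ja$. Reduction modulo $p$ is a homomorphism $L_\xi\to\mathbb F_p^2$. If $p^t>2$, then $\Theta$ is cyclic and $L_\xi$ is 2-generated. In that case any two vectors that are independent modulo $p$ generate $L_\xi$.

By a *form* on a group we mean an alternating $R$-valued function of two variables that is a homomorphism in each variable.

**Lemma 5.** *Let $E$ be a finite $p$-group with $E'$ cyclic of order $p^n>1$. Choose a commutator $\zeta=[x,y]$ generating $E'$. Define $R$-valued functions $c,\theta$ by*
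$$[g,h]=\zeta^{c(g,h)},\qquad g\zeta g^{-1}=\zeta^{\theta(g)},$$
*and put $\rho(g)=(c(x,g),c(y,g))$ and $\xi=\rho(\zeta)$. Then $\xi\in pR^2$, the map $\rho:E\to L_\xi$ is a homomorphism with kernel $C_E(x,y)$, and $\theta=\lambda\circ\rho$. Moreover,*
$$c(g,h)=\det(\rho(g),\rho(h))+\beta(g,h), \tag{2}$$
*where $\beta$ is a form with $\beta(g,h)\xi=0$ and $\beta(x,\cdot)=\beta(y,\cdot)=0$. If $t$ is the height of $\xi$, then $|E'\cap Z(E)|=p^t$.*

*Proof.* Put $\delta=\theta-1$. Its values lie in $pR$, since $E$ is a $p$-group. We have $c(g,\zeta)=\delta(g)$, so $\xi=(\delta(x),\delta(y))\in pR^2$. The function $c$ is alternating and satisfies
$$c(w,gh)=c(w,g)+\theta(g)c(w,h). \tag{3}$$
Applying $c(w,\cdot)$ to $xy=\zeta yx$ gives
$$\delta(w)=\delta(x)c(w,y)-\delta(y)c(w,x)=\det(\rho(w),\xi).$$
So $\theta=\lambda\circ\rho$, and (3) shows that $\rho$ is a homomorphism. Its kernel is clear. The values of $\delta$ generate $p^tR$, which gives the last assertion.

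Define $\beta$ by (2). Applying $\rho$ to $[g,h]=\zeta^{c(g,h)}$ and using (1) gives $\beta(g,h)\xi=0$. Hence $\delta(w)\beta(g,h)=0$ for all $w$. The determinant term satisfies (3), so $\beta$ does too, and therefore $\beta$ is a form. Finally, $\rho(x)=(0,-1)$ and $\rho(y)=(1,0)$, which gives $\beta(x,\cdot)=\beta(y,\cdot)=0$. ∎

## 3. The embedding theorem

Let $P$ be a nonabelian finite $p$-group and $s\ge1$. A *cover of level $s$* is a central extension $E\to P$ of finite $p$-groups with $E'$ cyclic of order $p^s|P'|$.

**Proposition 6.** *Let $|P'|=p^m>1$, $n=m+s$ and $R=\mathbb Z/p^n$. The following are equivalent.*

1. *$P\in\mathcal U(p,s)$.*
2. *$P$ has a cover of level $s$.*
3. *There are a generator $z$ of $P'$, a vector $\xi\in p^sR^2$, a homomorphism $\rho:P\to L_\xi$, and a form $\beta$ on $P$ such that, for all $g,h$,*
$$\beta(g,h)\xi=0,\qquad [g,h]=z^{\det(\rho(g),\rho(h))+\beta(g,h)}.$$

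*Proof.* (1)⇒(2). Let $E$ be the preimage of $P$ in $\tilde U(n,t,B)\times A$. Then $E'$ is a subgroup of the cyclic $p$-group $\langle\omega\rangle$, and it is not contained in $\mu_{p^s}$. Hence it contains $\mu_{p^s}$, and $|E'|=p^s|P'|$.

(2)⇒(3). Apply Lemma 5 to $E$. Since the extension is central, $c$, $\rho$ and $\beta$ factor through $P$. The central element $\zeta^{p^m}$ has order $p^s$, so $\xi$ has height at least $s$.

(3)⇒(1). Let $t$ be the height of $\xi$, so that $p^t\beta=0$. Put $B=P/P'P^{p^t}$. Then $\omega^{\beta(g,h)}$ is an alternating bicharacter of $B$ with values in $\mu_{p^t}$. Write it as $\gamma(g,h)\gamma(h,g)^{-1}$ for a bicharacter $\gamma$. To do so, take a basis $(e_i)$ of $B$, and let $\gamma(e_i,e_j)$ be $\omega^{\beta(e_i,e_j)}$ for $i<j$ and $1$ otherwise.

Put $U=U_s(n,t,B)$ and $Z=\mu_{p^\infty}/\mu_{p^s}$, a divisible central subgroup of $U$. Define a homomorphism
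$$\sigma:P\to U/Z=L(n,t)\times B\times\hat B,\qquad \sigma(g)=(\rho(g),\,\bar g,\,\gamma(g,\cdot)).$$
Let $\bar\omega\in U$ be the image of $\omega$; it has order $p^m$. By (1), lifts of $\sigma(g)$ and $\sigma(h)$ to $U$ have commutator $\bar\omega^{\det(\rho(g),\rho(h))+\beta(g,h)}$.

Consider $Y=\{(g,w)\in P\times U:\sigma(g)=wZ\}$, a central extension of $P$ by $Z$. By hypothesis, every commutator in $Y$ is a power of $(z,\bar\omega)$. Since $z$ and $\bar\omega$ have the same order, $Y'\cap Z=1$. Thus $Z$ embeds in $Y/Y'$, and is a direct factor of it by divisibility.

The resulting retraction $Y\to Z$ splits the extension. Let $g\mapsto(g,f(g))$ be a splitting. Since $(z,f(z))\in Y'$, we have $f(z)=\bar\omega$. So $f$ is injective on $P'$, and $P$ embeds in $U\times P/P'$. ∎

**Corollary 7.** $\mathcal U(p,s+1)\subseteq\mathcal U(p,s)$.

*Proof.* Abelian $p$-groups lie in both classes. For a nonabelian group, divide a cover $E$ of level $s+1$ by the subgroup of order $p$ of $E'$. ∎

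## 4. Necessary conditions

Let $D=k^\alpha G$ be a division algebra, and let $\Gamma\le D^\times$ be generated by the $u_g$. It is a central extension of $G$ by the finitely generated abelian group $\Gamma\cap k^\times$. By Schur's theorem, $T=\Gamma'$ is finite. Also $T/(T\cap k^\times)\cong G'$.

Dividing $\Gamma$ by a torsion-free subgroup of finite index in $\Gamma\cap k^\times$ gives a finite central extension $E\to G$. We identify $E'$ with $T$.

**Lemma 8.** *Every element of prime order in $T$ lies in $k$. Either $T$ is cyclic, or $T=Q\times T_0$, where $Q\cong Q_8$, $T_0$ is cyclic of order prime to $6$, and $-1$ is not a sum of two squares in $k$.*

*Proof.* Suppose $a\in T\setminus k$ has prime order $p$. Its image in $G$ has order $p$, so $1,a,\dots,a^{p-1}$ are linearly independent over $k$. Then $(a-1)(1+\dots+a^{p-1})=0$ exhibits zero divisors, a contradiction.

Thus $T$ has at most one subgroup of each prime order, and this subgroup is central. The Sylow subgroups of $T$ are therefore cyclic or generalized quaternion.

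For odd $p$, the group $N_T(T_p)/C_T(T_p)$ has order prime to $p$ and fixes the elements of order $p$ in the cyclic group $T_p$. Hence it is trivial, and $T$ has a normal $p$-complement by Burnside's theorem. Intersecting these complements shows that $T=T_2\rtimes T_0$ with $T_0$ cyclic of odd order.

Since $T=\Gamma'$, the group $T$ centralizes every cyclic normal subgroup of $\Gamma$. If $T_2$ is cyclic, it follows that $T$ is cyclic. A generalized quaternion group of order at least $16$ has a noncentral characteristic cyclic subgroup, so the only other possibility is $T_2\cong Q_8$.

In that case $T_2$ spans the quaternion algebra $(-1,-1)_k$ inside $D$, so $-1$ is not a sum of two squares in $k$. Then $k$ has no primitive cube root of unity $\epsilon$, because $\epsilon^2+\epsilon^4=-1$. Hence $3\nmid|T_0|$. As $|\operatorname{Aut}Q_8|=24$, the group $T_0$ centralizes $T_2$. ∎

**Proposition 9.** *$G$ satisfies condition (iii) of Theorem 3 for the field $k$.*

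*Proof.* If $T$ is cyclic, put $Q=1$ and $T_0=T$. In both cases let $V$ be the image of $Q$ in $G$. Then $\bar E=E/Q$ is a central extension of $\bar G=G/V$, with
$$\bar E'\cong T_0,\qquad \bar G'\cong T_0/(T_0\cap k^\times).$$

Let $C$ be the Sylow $p$-subgroup of $T_0$. By Lemma 8, $\bar E$ acts on $C$ by exponents congruent to $1$ modulo $p$. Hence it centralizes each $C^{p^i}/C^{p^{i+1}}$. This holds for all $p$, so $\bar E$ and $\bar G$ are nilpotent.

Suppose $p$ divides $|\bar G'|$, so that $C\not\subset k$. The groups of $p$-power roots of unity in the field $k(C)$ form a chain. Therefore $C\cap k^\times$ consists of all the $p$-power roots of unity in $k$. It is nontrivial by Lemma 8. Thus $1\le s_p(k)<\infty$, and $\bar E_p\to\bar G_p$ is a cover of level $s_p(k)$.

If $s_2(k)=1$ and $4$ divides $|\bar G'|$, then $T_0$ contains an element of order $8$. Its image in $G$ has order $4$, so it has degree $4$ over $k$. Hence $X^4+1$ is irreducible. By Proposition 6, $\bar G$ is $k$-admissible. This finishes the proof if $Q=1$.

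Let $Q\cong Q_8$. Conjugation gives $\varphi:G\to\operatorname{Aut}Q\cong S_4$ with $\varphi(G)'=\operatorname{Inn}Q=V_4$. This forces $\varphi(G)=A_4$. Also $\varphi$ maps $V$ isomorphically onto $V_4$, and so induces a surjection $\psi:\bar G\to A_4/V_4=C_3$. The natural map from $G$ to the fibre product $A_4\times_{C_3}\bar G$ is injective, hence an isomorphism by comparing orders.

Since $|\bar G'|$ is prime to $6$, the group $\bar G_3$ is abelian. In a basis of $\bar G_3$, choose an element of least order, say $3^a$, on which $\psi$ is nontrivial. Multiply the other basis elements by powers of it so that they lie in $\ker\psi$. This gives $\bar G=C_{3^a}\times N$ with $\psi(N)=1$. Hence $G\cong(V_4\rtimes C_{3^a})\times N$, where $N$ is $k$-admissible and $|N'|$ is odd. ∎

## 5. Realization

**Lemma 10.** *Let $E\to G$ be a finite central extension, and let $\mu$ be the intersection of its kernel with $E'$. Let $\iota:\mu\to F^\times$ be an embedding, and suppose that*
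$$\Delta=F[E']/(a-\iota(a):a\in\mu)$$
*is a division algebra. Then there is a division algebra $k^\alpha G\supseteq\Delta$ over $k=F(X_1,\dots,X_d)$. In it, $[u_g,u_h]$ is the image of the commutator of lifts of $g,h$ to $E$.*

*Proof.* Choose $\psi:\mathbb Z^d\to E/E'$ whose composite with $E/E'\to G/G'$ is onto. Put
$$\Pi=\{(e,v)\in E\times\mathbb Z^d:eE'=\psi(v)\}.$$
This is an extension of $\mathbb Z^d$ by $E'$. The ring $\mathcal R=F[\Pi]/(a-\iota(a):a\in\mu)$ is $\mathbb Z^d$-graded. Its degree zero part is $\Delta$, and every component contains a unit. Comparing leading terms in the lexicographic order shows that $\mathcal R$ is a domain.

The map $\Pi\to G$ is onto. Its kernel $K$ is central, $K\cap E'=\mu$, and $K/\mu$ has finite index in $\mathbb Z^d$. Hence $K\cong\mu\times\mathbb Z^d$. So $\mathcal R$ is free over a central Laurent polynomial ring $F[X_1^{\pm1},\dots,X_d^{\pm1}]$, with a transversal of $K$ as a basis.

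Inverting the nonzero Laurent polynomials gives a twisted group algebra $k^\alpha G$. It is a finite-dimensional domain, hence a division algebra. ∎

**Proof of the first part of Theorem 3.** Clearly (ii) implies (i). If (i) holds, then (iii) holds for $k$ by Proposition 9. Since $F\subseteq k$ and the two fields have the same roots of unity, (iii) holds for $F$.

Assume (iii), and suppose first that $G$ is $F$-admissible. Take $E=\prod E_p$, where $E_p=G_p$ if $G_p$ is abelian, and $E_p$ is a cover of level $s_p(F)$ otherwise. The group $\mu$ embeds in $F^\times$, and
$$\Delta\cong\bigotimes_{p\,\mid\,|G'|}F[X]/(X^{|G_p'|}-\epsilon_p),$$
where $\epsilon_p$ generates the $p$-power roots of unity of $F$.

By Capelli's theorem, $X^{p^m}-\epsilon$ is irreducible provided that $\epsilon\notin F^p$ and, when $4\mid p^m$, also $\epsilon\notin-4F^4$. The first condition holds for $\epsilon_p$. If $s_2(F)\ge2$, the second follows from the first. If $s_2(F)=1$, it follows from the irreducibility of $X^4+1$. So the factors are fields of coprime degrees, $\Delta$ is a field of degree $|G'|$, and Lemma 10 gives (ii).

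For $G=(V_4\rtimes C_{3^a})\times N$, take the product of $Q_8\rtimes C_{3^a}$ with the extension just constructed for $N$. Now $\Delta$ is the tensor product of the division algebra $(-1,-1)_F$ with a field of odd degree $|N'|$. It is a division algebra, and Lemma 10 applies again. ∎

**Proof of Theorem 1.** We use the following classical fact. For odd $r$, the element $-1$ is a sum of two squares in $\mathbb Q(e^{2\pi i/r})$ exactly when $2$ has even order modulo $r$. Indeed, $(-1,-1)_{\mathbb Q}$ is ramified only at $2$ and $\infty$, this order is the local degree at $2$, and the field is totally imaginary for $r>1$.

Necessity follows from Proposition 9, Corollary 7, and this fact applied to each prime dividing $|N'|$.

For sufficiency, let $r$ be the product of the odd primes dividing $|G'|$, and let $F=\mathbb Q(e^{2\pi i/r})$. Then $s_p(F)=1$ for $p\mid2r$, and $X^4+1$ is irreducible over $F$. In case (2), $2$ has odd order modulo $r$. So condition (iii) holds for $F$. ∎

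**Proof of Corollary 4.** In characteristic $\ell$, the element $-1$ is a sum of two squares and $X^4+1$ is reducible. So if $G$ occurs over $k$, it is $k$-admissible and $k$ contains a primitive $r$-th root of unity. Hence $\ell\nmid r$, $\mathbb F_q\subseteq k$, and $1\le v_p(q-1)\le s_p(k)$ for $p\mid r$. Now apply Corollary 7. Conversely, the stated conditions make $G$ $\mathbb F_q$-admissible. ∎

## 6. The central case

We now prove the last assertion of Theorem 3. Recall that a finite abelian group with a nondegenerate alternating bicharacter has the form $B\times B$, and $\exp B$ is the order of the group of values.

**(iii′)⇒(ii).** For $G_p=L(n,s)\times B\times\hat B$, let $E_p\le\tilde U(n,s,B)$ be generated by $M(n,s)$, $B$ and $\hat B$. This is a cover of level $s$. For $G_p=B\times\hat B$, let $E_p\le H(B)$ be generated by $B$ and $\hat B$. This factor contributes just $F$ to $\Delta$. As before, $\Delta$ is a field and Lemma 10 applies.

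For each $g\ne1$ there is an $h$ such that $[u_g,u_h]$ is a scalar different from $1$. If $g$ has a nonzero component $a$ in some $L(n,s)$, use (1) and choose $h$ in that factor with $\det(a,h)=p^{n-1}$. Otherwise use the pairing on some $B\times\hat B$. So the coefficient of $u_g$ in any central element is zero, and the algebra is central.

**(i)⇒(iii′).** By [AH], $G$ is nilpotent, so it is $F$-admissible. The algebra $k^\alpha G$ is the tensor product of the algebras $k^\alpha G_p$, and each of them is central. Put $P=G_p$ and $s=s_p(F)$. If $P$ is abelian, the bicharacter $[u_g,u_h]$ is nondegenerate, and we are done.

Otherwise apply Lemma 5 to the cover $E_p$ of Section 4, and regard $c,\theta,\rho,\beta$ as functions on $P$. Centrality gives $E_p'\cap Z(E_p)\subset k$, so $\xi$ has height exactly $s$. Write $L=L_\xi\cong L(n,s)$ and $I=\rho(P)$.

Let $W_0=\ker\rho$. For $w\in W_0$, the function $c(w,\cdot)=\beta(w,\cdot)$ is killed by $p^s$, so $W_0\le Z(P)$. This function is nonzero for $w\neq1$, because $u_w$ is not central. Hence the radical $W_1$ of $\beta|_{W_0}$ embeds in
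$$\operatorname{Hom}\bigl(I/\langle\rho(x),\rho(y)\rangle,\ \mathbb Z/p^s\bigr).$$
In particular $W_1=1$ if $I$ is 2-generated, since $\rho(x),\rho(y)$ are independent modulo $p$. Also $|P|$ and $|W_0:W_1|$ are squares, so $|I|\,|W_1|$ is a square.

We claim that $I=L$ and $W_1=1$. If $p^s>2$, this holds because $\rho(x),\rho(y)$ generate $L$.

Let $p^s=2$. Then $I'=L'=\langle\xi\rangle$ and $L/L'\cong C_2\times\Theta$, where $\Theta=(\mathbb Z/2^{n+1})^\times$ is 2-generated. The field $k(\zeta)$ has degree $2^{n-1}$ over $k$, and its $\theta(P)$-fixed subfield is central. Hence $\theta(P)=(\mathbb Z/2^n)^\times$.

Suppose $I\ne L$. If $n\ge3$, the kernel of $\Theta\to(\mathbb Z/2^n)^\times$ consists of squares, so $I$ maps onto $\Theta$ and $I/I'\cong\Theta$. If $n=2$, then $I$ is nonabelian of order $8$. Either way $I$ is 2-generated of order $2^{2n-1}$, contradicting that $|I|\,|W_1|$ is a square.

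So $I=L$. Since $L$ is 3-generated, $L/\langle\rho(x),\rho(y)\rangle$ is cyclic, and $|W_1|\le2$. As $|W_1|$ is now a square, $W_1=1$. This proves the claim.

Thus $\beta$ is nondegenerate on $W_0$, and $P=W_0^\perp\times W_0\cong L(n,s)\times B\times B$ with $\exp B\le p^s$. ∎

## 7. Proof of Theorem 2

The first assertion is clear from the definition. Put $z=[x,y]$, $|P'|=p^m$, $n=m+1$ and $R=\mathbb Z/p^n$. We use the following elementary fact:
$$\theta\equiv1\bmod p^t\ \text{ and }\ p^t>2\quad\Longrightarrow\quad 1+\theta+\dots+\theta^{p-1}=p\cdot(\text{unit}). \tag{4}$$

### Necessity

Apply Lemma 5 to a cover of level $1$ and to lifts of $x,y$, and regard the resulting functions as functions on $P$. Two elements $g,h\in P$ commute exactly when $p\,c(g,h)=0$. Let $t$ be the height of $\xi$.

If $t=n$, then $\theta=1$ and $c$ is a form. For $g\in S$ we get $p\,c(g,h)=c(g^p,h)=0$. This is (a).

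If $p^t=2$, then $\rho(z)=\xi$ has order $2^m$. So $\rho:P\to L(n,1)$ is injective on $P'$. This is (c).

Otherwise $2<p^t\le p^m$. Since the values of $\theta-1$ generate $p^tR$, we have $|P'\cap Z(P)|=p^t$. By (3) and (4), $c(g^p,h)$ is a unit multiple of $p\,c(g,h)$. Hence elements of order $p$ are central.

For $w\in W$ we have $\rho(w)\in p^mR^2$, so $\theta(w)=1$ and $c(P',w)=0$. For $g\in S$ this gives $c(g^p,w)=0$, so $[S,W]=1$. Finally, by (2), $c$ agrees with $\beta$ on $W\times W$ and is killed there by $p^t$. Hence $|W'|\le p^{t-1}$. This is (b).

### Sufficiency

Case (c) is immediate, because $L(n,1)\le U_1(n,1,1)$. In the other two cases we verify condition 3 of Proposition 6.

Apply Lemma 5 to $P$ itself. Denote the resulting data, over $\bar R=\mathbb Z/p^m$, by $\bar c,\bar\theta,\bar\rho,\bar\xi,\bar\beta$.

*An $\bar R$-valued form on $P$ that vanishes on $S\times P$ lifts to an $R$-valued form.* Indeed, take a basis $(e_i)$ of $P/P'$, with orders $q_i$. The value of the form at $(e_i,e_j)$ is killed by $q_i/p$ and $q_j/p$. Any lift of this value is therefore killed by $q_i$ and $q_j$. Choosing lifts for $i<j$ defines the required form.

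In case (a), $P'\le S$ is central, so $\bar c$ is a form vanishing on $S\times P$. Let $\beta$ be a lift of it, and take $\xi=0$ and $\rho=0$.

Now assume (b), and put $p^t=|P'\cap Z(P)|>2$.

**Step 1: lifting $\bar\beta$.** The vectors $\bar\rho(x),\bar\rho(y)$ generate $L_{\bar\xi}$, so $P=\langle x,y\rangle W$. The form $\bar\beta$ vanishes on $P\times\langle x,y\rangle$ and agrees with $\bar c$ on $P\times W$. By (b), it vanishes on $S\times P$ and is killed by $p^{t-1}$. So it has a lift $\beta$, and $p^t\beta=0$.

**Step 2: generators of $S/P'$.** The map $S\to P'/(P')^p$, $g\mapsto g^p$, is a homomorphism. For odd $p$ this holds because $P/(P')^p$ has a central commutator subgroup of order $p$. For $p=2$ and $g\in S$, we have $\bar c(g^2,h)\in4\bar R$, since $t\ge2$. By (4), $\bar c(g,h)$ is even, so $S/(P')^2$ is abelian.

If $g$ is in the kernel of this map, then by (4) the element
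$$(z^ig)^p=z^{\,i(1+\bar\theta(g)+\dots+\bar\theta(g)^{p-1})}g^p$$
is trivial for a suitable $i$. If $g$ is not in the kernel, some power $g_0$ of $g$ satisfies $g_0^p=z$. Thus $S/P'$ is generated by the images of the elements of order $p$, together with one element $g_0$ satisfying $g_0^p=z$ if such an element exists.

**Step 3: lifting $\bar\xi$.** If $g_0$ does not exist, let $\xi\in R^2$ be any lift of $\bar\xi$. If it exists, it commutes with $z$, so $\bar\theta(g_0)=1$ and $\bar\xi=\bar\rho(g_0^p)=p\bar\rho(g_0)$. In that case choose a lift $a_0\in R^2$ of $\bar\rho(g_0)$ and put $\xi=pa_0$. Then $\lambda(a_0)=1$, so the $p$-th power of $a_0$ in $L_\xi$ is $\xi$.

In both cases $\xi\in p^tR^2$, so $\beta(g,h)\xi=0$.

**Step 4: lifting $\bar\rho$.** Reduction $L_\xi\to L_{\bar\xi}$ is a surjective homomorphism. Its kernel $J=p^mR^2$ is central and elementary abelian. Put
$$Y=\{(g,a)\in P\times L_\xi:\bar\rho(g)=a\bmod p^m\},$$
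a central extension of $P$ by $J$. The element $\hat z=(z,\xi)\in Y$ has order $p^m$. By (1), (2) and $\beta(g,h)\xi=0$,
$$[(g,a),(h,b)]=\hat z^{\,\det(a,b)+\beta(g,h)}.$$
Hence $Y'=\langle\hat z\rangle$ and $Y'\cap J=1$. We obtain an exact sequence of abelian groups
$$1\to J\to Y/Y'\to P/P'\to1.$$

Each generator of $S/P'$ from Step 2 lifts to an element of $Y/Y'$ of order dividing $p$. Indeed, an element $g$ of order $p$ is central, so it lifts to $(g,0)$; and $(g_0,a_0)^p=\hat z$. Therefore the whole preimage of $S/P'$ in $Y/Y'$ is killed by $p$.

An element of $Y/Y'$ whose $p$-th power lies in $J$ belongs to this preimage, so that power is trivial. Thus $J$ embeds in the elementary abelian group $Y/Y'Y^p$. This gives a retraction $Y\to J$, so $Y\to P$ splits.

A splitting is a lift $\rho:P\to L_\xi$ of $\bar\rho$. The data $z,\xi,\rho,\beta$ satisfy condition 3 of Proposition 6 with $s=1$. ∎

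## 8. Examples

**Two-generator groups.** Let $p$ be odd. A 2-generator $p$-group $P$ is a projective basis of a division algebra if and only if $P'$ is cyclic and all elements of order $p$ are central. This follows from Theorems 1 and 2 by taking $x,y$ to be generators, so that $W=Z(P)$.

**Groups not coming from $\Lambda$.** Let $E$ be the Heisenberg group of dimension $2r+1$ over $\mathbb Z/p^2$, and let $P$ be its quotient by the central subgroup of order $p$. Then $E$ is a cover of level $1$, so $P$ is a projective basis of a division algebra. We have $P/Z(P)\cong C_p^{2r}$.

If $P$ embedded in $G\times A$ with $G\in\Lambda$ and $A$ abelian, then $P/Z(P)$ would be a section of some $L(n,s)$. That group has a normal series with at most three cyclic factors, so its sections are 3-generated. Hence there is no such embedding when $r\ge2$.

**Non-nilpotent groups.** The group $A_4$ occurs, and so does $L(2,1)=C_{p^2}\rtimes C_{p^2}$ for every odd $p$. Their direct product occurs exactly when $2$ has odd order modulo $p$. For example, it occurs for $p=7$ but not for $p=5$. So, unlike the central case, the class is not closed under direct products of groups of coprime orders.
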